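# Ehrhard's finiteness theorem by conservation of weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrhard proved that if an algebraic λ-term $M$ is typable in System F, then each resource term $t$ is a reduct of only finitely many terms $s$ in the Taylor expansion of $M$. We give a short, self-contained proof that yields the stronger bound $|s|\le C_M|t|$. We attach to $s$ a derivation tree of weight $|s|-1$. Resource reduction rearranges this tree without changing its weight. The final tree has at most $|t|$ leaves, and its height is bounded in terms of $M$ alone.

## 1. The theorem

All terms are taken up to renaming of bound variables, which we choose fresh when needed.

### Resource terms

The set $\Delta$ of *resource terms* is given by
$$s::=x\mid\lambda x.s\mid\langle s\rangle[s_1,\dots,s_n]\qquad(n\ge0),$$
where the *bag* $[s_1,\dots,s_n]$ is a multiset. The size $|s|$ counts variable occurrences, abstractions and applications. Let $\ell(s)\le|s|$ be the number of variable occurrences, that is, of leaves of the syntax tree.

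Suppose $x$ has exactly $n$ free occurrences in $u$. A *contractum* of $\langle\lambda x.u\rangle[v_1,\dots,v_n]$ is any term obtained from $u$ by replacing these occurrences with $v_1,\dots,v_n$, in some order. If the numbers differ, there is no contractum.

Write $s\rhd t$ if $t$ results from replacing one subterm of $s$ with one of its contracta. Let $\ge$ be the reflexive and transitive closure of $\rhd$. This is the order of [E]: $s\ge t$ exactly when $t$ occurs in a sum to which $s$ reduces.

A set $e\subseteq\Delta$ is *finitary* if it has finitely many free variables and $\{s\in e:s\ge t\}$ is finite for every $t\in\Delta$, normal or not. The finitary sets form Ehrhard's finiteness structure $\mathcal N$.

### Terms and types

*Terms* are given by
$$M::=x\mid\lambda x.M\mid MN\mid\Sigma(N_1,\dots,N_n)\qquad(n\ge0).$$
A term is *algebraic* if it is generated by $M::=x\mid\lambda x.M\mid M\,\Sigma(M_1,\dots,M_n)$.

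Types are $A::=\varphi\mid A\Rightarrow B\mid\forall\varphi.A$. Typing is Curry-style System F with a rule for sums:
$$\frac{}{\Gamma,x:A\vdash x:A}\qquad\frac{\Gamma,x:A\vdash M:B}{\Gamma\vdash\lambda x.M:A\Rightarrow B}\qquad\frac{\Gamma\vdash M:A\Rightarrow B\quad\Gamma\vdash N:A}{\Gamma\vdash MN:B}$$
$$\frac{\Gamma\vdash N_i:A\quad(1\le i\le n)}{\Gamma\vdash\Sigma(N_1,\dots,N_n):A}\qquad\frac{\Gamma\vdash M:\forall\varphi.A}{\Gamma\vdash M:A[B/\varphi]}\qquad\frac{\Gamma\vdash M:A\quad\varphi\notin\mathrm{FV}(\Gamma)}{\Gamma\vdash M:\forall\varphi.A}$$

The *Taylor support* $\mathcal T(M)\subseteq\Delta$ is defined by
$$\mathcal T(x)=\{x\},\qquad\mathcal T(\lambda x.M)=\{\lambda x.s:s\in\mathcal T(M)\},\qquad\mathcal T(\Sigma(N_1,\dots,N_n))=\bigcup_i\mathcal T(N_i),$$
$$\mathcal T(MN)=\{\langle u\rangle[v_1,\dots,v_n]:n\ge0,\ u\in\mathcal T(M),\ v_i\in\mathcal T(N)\}.$$

In [E], arguments are linear combinations $Q=\sum_i\alpha_iN_i$. The scalars affect neither typing nor $\mathcal T$, and erasing them gives our algebraic terms. The Taylor expansion $M^*$ is obtained by recursively replacing each application $PQ$ with $\sum_n\frac1{n!}\langle P^*\rangle(Q^*)^n$ and expanding multilinearly. Its support is therefore contained in $\mathcal T(M)$.

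**Theorem 1.** *Let $M$ be a typable algebraic term. There is a constant $C_M$ such that*
$$s\in\mathcal T(M)\ \text{ and }\ s\ge t\quad\Longrightarrow\quad|s|\le C_M\,|t|.$$
*Consequently $\mathcal T(M)$, and hence the support of $M^*$, is finitary.*

### Previous results

The last sentence of Theorem 1 is the main theorem of Ehrhard [E]. His proof interprets types as finiteness spaces of resource terms. Its technical core is that $\mathcal N$ is closed under head expansion of infinite sets. This rests on commutation of reduction with differential substitution, a permutation lemma for reduction sequences, and a finiteness lemma for inverse substitution [E, Lemmas 2, 3, 5, 6 and 13].

Pagani, Tasson and Vaux [PTV] extended the theorem to strongly normalizing terms. They also replaced the single term $t$ with any set of terms whose bags have bounded size, and proved a converse. Their proof again uses reducibility on sets of resource terms, and adds an intersection type system.

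Vaux [V] proved that weakly normalizing terms have normalizable Taylor expansions, by bounding the loss of size in each parallel reduction step. That conclusion concerns only normal $t$, so it does not contain Ehrhard's theorem.

### What is new

We replace the analysis of infinite sets of resource terms with one invariant of finite trees and a count of leaves. The proof of Theorem 1 uses no finiteness spaces, permutation of reductions, inverse substitution, confluence or intersection types. To my knowledge the linear bound is also new.

The trees are a weighted variant of the *mashup* relation. Kerinec and Vaux Auclair [KV] introduced that relation, and Cerda and Vaux Auclair [CV] adapted it to resource terms, in both cases to prove conservativity results. Lemmas 3 and 4 follow the pattern of their substitution and reduction lemmas. The new observation is that these derivations conserve the size of the original resource term.

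Types are used only to prove a termination property of finite terms. We prove it in full with Girard's candidates [GLT, K], so no normalization theorem is assumed.

Sections 2 and 3 are the entire proof of Theorem 1. Section 4 is a supplement. It recovers the finiteness theorem of [PTV] and Ehrhard's type-indexed statement [E, Proposition 16].

## 2. Conservation of weight

Define *head steps* $M\to_cM'$, of cost $c$, by
$$(\lambda x.P)Q\to_2P[Q/x],\qquad\Sigma(N_1,\dots,N_n)\to_1N_i,\qquad\frac{M\to_cM'}{MN\to_cM'N}.$$
We call $M'$ a *head reduct* of $M$. Variables and abstractions have no head reducts. Substitution preserves head steps and their costs.

Define judgments $M\Vdash_wt$, of *weight* $w$, by four rules:
$$\frac{}{x\Vdash_0x}\ (\mathrm{var})\qquad\frac{P\Vdash_au}{\lambda x.P\Vdash_{1+a}\lambda x.u}\ (\mathrm{abs})\qquad\frac{M'\Vdash_at}{M\Vdash_{c+a}t}\ (\mathrm{step})\text{ if }M\to_cM'$$
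$$\frac{P\Vdash_au\qquad Q\Vdash_{b_1}v_1\quad\cdots\quad Q\Vdash_{b_n}v_n}{PQ\Vdash_{1+a+\sum b_i}\langle u\rangle[v_1,\dots,v_n]}\ (\mathrm{app})$$

The costs are chosen so that one β-step weighs as much as the application and abstraction it consumes.

**Lemma 2 (initial weight).** *If $M$ is algebraic and $s\in\mathcal T(M)$, then $M\Vdash_{|s|-1}s$.*

*Proof.* Use induction on $M$. Variables and abstractions are immediate. Let $M=PQ$ with $Q=\Sigma(N_1,\dots,N_m)$, and let $s=\langle u\rangle[v_1,\dots,v_n]$. Each $v_i$ lies in some $\mathcal T(N_j)$, so the induction hypothesis and the step $Q\to_1N_j$ give $Q\Vdash_{|v_i|}v_i$. Also $P\Vdash_{|u|-1}u$. Rule (app) gives weight $|u|+\sum|v_i|=|s|-1$. ∎

**Lemma 3 (grafting).** *Suppose $P\Vdash_au$ and $Q\Vdash_{b_i}v_i$ for $1\le i\le n$. If $r$ is a contractum of $\langle\lambda x.u\rangle[v_1,\dots,v_n]$, then $P[Q/x]\Vdash_{a+\sum b_i}r$.*

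*Proof.* Use induction on the derivation of $P\Vdash_au$.

- (var) If $P=u=x$, then $a=0$, $n=1$ and $r=v_1$, so the claim is $Q\Vdash_{b_1}v_1$. For any other variable, $n=0$ and nothing changes.
- (abs) Take the bound variable fresh, apply the induction hypothesis, and reapply (abs).
- (app) Each occurrence of $x$ in $u$ belongs to exactly one premise, so the $v_i$ are partitioned among the premises. Apply the induction hypothesis to each premise with its share, and reapply (app). Each $b_i$ is added once.
- (step) Apply the induction hypothesis, and note that $P\to_cP'$ implies $P[Q/x]\to_cP'[Q/x]$. ∎

**Lemma 4 (conservation).** *If $M\Vdash_wt$ and $t\rhd t'$, then $M\Vdash_wt'$.*

*Proof.* Use induction on the derivation. If the contracted redex lies within the resource term of a premise, apply the induction hypothesis to that premise and reapply the rule. This always covers (abs) and (step).

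Otherwise the last rule is (app), and $t'$ is a contractum of $t=\langle\lambda x.u\rangle[v_1,\dots,v_n]$. Thus
$$M=PQ,\qquad P\Vdash_a\lambda x.u,\qquad Q\Vdash_{b_i}v_i,\qquad w=1+a+\sum b_i.$$
Read from its root, the derivation of $P\Vdash_a\lambda x.u$ begins with zero or more head steps $P\to\cdots\to\lambda x.R$, of total cost $c$. They are followed by (abs) with a premise $R\Vdash_du$. Hence $a=c+1+d$.

Lemma 3 gives $R[Q/x]\Vdash_{d+\sum b_i}t'$. The head steps
$$PQ\to\cdots\to(\lambda x.R)Q\to_2R[Q/x]$$
have total cost $c+2$. So $M\Vdash t'$ holds with weight $c+2+d+\sum b_i=w$. ∎

The *successors* of a term are its head reducts, together with $P$ if the term is $\lambda x.P$, and $P$ and $Q$ if it is $PQ$. Let $h(M)\in\mathbb N\cup\{\infty\}$ be the supremum of the number of terms in a chain of successors starting at $M$.

**Proposition 5.** *Let $M$ be algebraic with $h(M)<\infty$. If $s\in\mathcal T(M)$ and $s\ge t$, then*
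$$|s|\le2\,h(M)\,\ell(t).$$
*In particular, $\mathcal T(M)$ is finitary.*

*Proof.* Lemmas 2 and 4 give a derivation of $M\Vdash_{|s|-1}t$. Its leaves are the instances of (var), one for each variable occurrence of $t$. Along each branch, the left-hand terms form a chain of successors starting at $M$. So the derivation has at most $h(M)\ell(t)$ nodes.

Each node contributes at most $2$ to the weight, and leaves contribute $0$. Therefore $|s|-1<2h(M)\ell(t)$.

Finally, every $s\in\mathcal T(M)$ has its free variables in the finite set $\mathrm{FV}(M)$. There are only finitely many such resource terms of any given size. ∎

## 3. Typable terms have finite $h$

Let $\mathcal B=\{M:h(M)<\infty\}$. A term has finitely many successors up to a permutation of variable names, and such permutations preserve $h$. Hence
$$M\in\mathcal B\iff\text{every successor of }M\text{ is in }\mathcal B.\tag{1}$$
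This description is in the spirit of van Raamsdonk and Severi's inductive characterization of strong normalization [RS].

A *candidate* is a set $X\subseteq\mathcal B$ with the following property:

> (∗) If $M\in\mathcal B$ is not an abstraction and all its head reducts are in $X$, then $M\in X$.

The set $\mathcal B$ is trivially a candidate, and every candidate contains all variables. Put
$$X\Rightarrow Y=\{M:MN\in Y\text{ for all }N\in X\}.$$

**Lemma 6.** *Let $X$ and $Y$ be candidates.*

*(a) $X\Rightarrow Y$ is a candidate, and so is the intersection of any nonempty family of candidates.*

*(b) If $N_1,\dots,N_n\in X$, then $\Sigma(N_1,\dots,N_n)\in X$.*

*(c) If $P[N/x]\in Y$ for all $N\in X$, then $\lambda x.P\in X\Rightarrow Y$.*

*Proof.* (a) Intersections are immediate. If $M\in X\Rightarrow Y$, then $Mx\in Y\subseteq\mathcal B$, so $M\in\mathcal B$ by (1).

For (∗), let $M\in\mathcal B$ be a non-abstraction whose head reducts lie in $X\Rightarrow Y$, and let $N\in X$. The head reducts of $MN$ are the terms $M'N$ with $M'$ a head reduct of $M$, and these lie in $Y$. Its other successors are $M,N\in\mathcal B$. So $MN\in Y$ by (1) and (∗).

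(b) The successors of the sum are its head reducts $N_i\in X$. Apply (1) and (∗).

(c) Taking $N=x$ gives $P\in\mathcal B$, so $\lambda x.P\in\mathcal B$. For $N\in X$, the only head reduct of $(\lambda x.P)N$ is $P[N/x]\in Y$. Its other successors are $\lambda x.P,N\in\mathcal B$. Apply (1) and (∗). ∎

A *valuation* $I$ maps type variables to candidates. By (a), the following clauses assign a candidate to each type:
$$[\varphi]_I=I(\varphi),\qquad[A\Rightarrow B]_I=[A]_I\Rightarrow[B]_I,\qquad[\forall\varphi.A]_I=\bigcap_{X\text{ candidate}}[A]_{I[\varphi\mapsto X]}.$$

**Lemma 7 (adequacy).** *Suppose $\Gamma\vdash M:B$. Let $I$ be a valuation, and let $\sigma$ substitute an element of $[A]_I$ for each $x:A$ in $\Gamma$. Then $M\sigma\in[B]_I$.*

*Proof.* Use induction on the typing derivation, for all $I$ and $\sigma$.

- The variable case is the assumption on $\sigma$. Application follows from the definition of $\Rightarrow$, and sums follow from (b).
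- For $\lambda x.P:A\Rightarrow A'$, take $x$ fresh for $\sigma$. For every $N\in[A]_I$, the induction hypothesis gives $(P\sigma)[N/x]=P(\sigma[x\mapsto N])\in[A']_I$. Apply (c).
- For ∀-elimination, $[\forall\varphi.A]_I\subseteq[A]_{I[\varphi\mapsto[A']_I]}=[A[A'/\varphi]]_I$. The equality holds by induction on $A$.
- For ∀-introduction, $\varphi$ is not free in $\Gamma$. So the assumption on $\sigma$ holds for every $I[\varphi\mapsto X]$, and the induction hypothesis applies to each of them. ∎

**Proof of Theorem 1.** Apply Lemma 7 with the constant valuation $\mathcal B$ and the identity substitution. It gives $h(M)<\infty$. Proposition 5 then gives the theorem with $C_M=2h(M)$. ∎

## 4. Supplement: the other known forms

### 4.1 Strongly normalizing terms

The calculus $\Lambda_+$ of [PTV] is the λ-calculus with an associative and commutative sum, subject to
$$\lambda x.(P+Q)=\lambda x.P+\lambda x.Q,\qquad(P+Q)N=PN+QN.$$
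Its reduction is β in any context. Their finiteness theorem follows from Section 2 alone.

**Corollary 8** ([PTV]). *Let $M\in\Lambda_+$ be strongly normalizing, and let $b\in\mathbb N$. Only finitely many $s\in\mathcal T(M)$ satisfy $s\ge t$ for some $t$ whose bags all have at most $b$ elements.*

*Proof.* By the identities above, $M$ is a finite sum of strongly normalizing algebraic terms without empty sums. We may treat each summand separately.

If $h(M)=\infty$, then (1) gives an infinite chain of successors. It contains infinitely many β-steps, since all other successor steps shrink the term. Read in $\Lambda_+$, each of those other steps passes to a subterm, because $(P+Q)N_1\cdots N_k=PN_1\cdots N_k+QN_1\cdots N_k$. Performing the β-steps in context gives an infinite reduction of $M$, a contradiction.

So $h=h(M)$ is finite. The derivation in Proposition 5 has height at most $h$ and branching at most $b+1$. Thus $\ell(t)\le(b+1)^h$, and $|s|\le2h(b+1)^h$. ∎

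### 4.2 The type-indexed statement

Ehrhard also shows that $\mathcal T(M)$ belongs to the finiteness space interpreting its type. This is a second instance of the induction in Lemma 7. The closure checks below are routine and essentially his.

For sets of resource terms, put
$$\lambda x.g=\{\lambda x.s:s\in g\},\qquad ge=\{\langle s\rangle[v_1,\dots,v_n]:n\ge0,\ s\in g,\ v_i\in e\}.$$
Read a variable $x$ as $\{x\}$ and $\Sigma$ as union. Let $g[e_1/x_1,\dots,e_n/x_n]$ consist of the terms obtained from a member of $g$ by replacing each free occurrence of each $x_i$, independently, with a member of $e_i$. This is Ehrhard's $\partial_{x_1,\dots,x_n}(g,e_1^!,\dots,e_n^!)$.

A *saturated finiteness space* is a family $X$ of subsets of $\Delta$ satisfying three conditions.

- **(S0)** There are a *web* $W\subseteq\Delta$ and a family of *tests* $f\subseteq\Delta$ such that $X$ consists of the subsets of $W$ having finite intersection with every test. Equivalently, $X$ equals its bidual on $W=\bigcup X$.
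- **(S1)** $X\subseteq\mathcal N$, and $\{x\}e_1\cdots e_n\in X$ for all variables $x$ and all $e_1,\dots,e_n\in\mathcal N$.
- **(S2)** For $g,e,e_1,\dots,e_n\in\mathcal N$, if $g[e/x]\,e_1\cdots e_n\in X$, then $(\lambda x.g)\,e\,e_1\cdots e_n\in X$.

Ehrhard interprets types by the clauses of Section 3, with these spaces in place of candidates and with $X\Rightarrow Y=\{g:ge\in Y\text{ for all }e\in X\}$.

**Proposition 9** ([E, Proposition 16]). *Suppose $x_1:A_1,\dots,x_n:A_n\vdash M:B$. Let $I$ be a valuation in saturated finiteness spaces, and let $e_i\in[A_i]_I$. Then*
$$\mathcal T(M)[e_1/x_1,\dots,e_n/x_n]\in[B]_I.$$

*Proof.* Denote the displayed set by $M\sigma$. By the definition of $\mathcal T$, we have $x_i\sigma=e_i$, and $M\mapsto M\sigma$ commutes with application, sums and abstraction over a fresh variable. Also $(P\sigma)[e/x]=P(\sigma[x\mapsto e])$ for fresh $x$. Fresh variables exist because each $e_i$ is finitary.

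The proof of Lemma 7 uses only these identities and properties (a)–(c) of Lemma 6. It remains to check those properties for saturated spaces.

(a) For an intersection, intersect the webs and take all the tests. Conditions (S1) and (S2) are inherited.

For $X\Rightarrow Y$, take the web $W=\{s:\{s\}\in X\Rightarrow Y\}$. It contains every member of $X\Rightarrow Y$ as a subset, since $Y$ is closed under subsets. Let $g\subseteq W$ and $e\in X$. Then $ge$ lies within the web of $Y$. For a test $f$ of $Y$, the set $ge\cap f$ is the disjoint union of the finite sets $\{s\}e\cap f$ with $s\in g$. So it is finite exactly when $g$ has finite intersection with $\{s:\{s\}e\cap f\ne\emptyset\}$. Taking these sets as tests proves (S0).

If $g\in X\Rightarrow Y$, then $g\emptyset=\{\langle s\rangle[\,]:s\in g\}$ lies in $Y\subseteq\mathcal N$. Since $s\ge t$ implies $\langle s\rangle[\,]\ge\langle t\rangle[\,]$, we get $g\in\mathcal N$. The rest of (S1), and (S2), follow from the same conditions for $Y$ with one more argument $e_{n+1}\in X\subseteq\mathcal N$.

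(b) By (S0), $X$ is closed under finite unions.

(c) Suppose $g[e/x]\in Y$ for all $e\in X$. Taking $e=\{x\}$ gives $g\in Y\subseteq\mathcal N$. Then (S2) gives $(\lambda x.g)e\in Y$ for all $e\in X$. ∎

To deduce finiteness from Proposition 9, Ehrhard must supply a valuation. He does so by proving that $\mathcal N$ is itself saturated, which is the technical core described in Section 1. We neither use nor reprove that lemma, since Proposition 5 gives finiteness directly.
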